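\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mp}{\mathcal{M}_{+}}
\newcommand{\Mb}{\mathcal{M}_{+,b}}
\newcommand{\cf}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{Multicomponent coagulation with a source: a short proof of the
existence criterion for stationary solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferreira, Lukkarinen, Nota and Vel\'azquez proved that the multicomponent
Smoluchowski equation with a source has a stationary solution exactly when
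$\gamma+2p<1$, where $\gamma$ and $p$ are the exponents in the power law bounds
on the kernel. They also ruled out constant flux solutions for $\gamma+2p\ge1$.
We give a short, self-contained proof of these results in their full generality,
treating the discrete and continuous models together. A power weight makes the
kernel vanish at infinity, after which a solution is obtained as a fixed point
of one explicit map. The argument involves no truncation, no evolution problem
and no sequence of approximate solutions. Both non-existence statements follow
from one application of dominated convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

Smoluchowski's equation describes a population of clusters, such as aerosol
particles, which grow by merging in pairs. If the clusters are built from $d$
species of monomers, each is labelled by a nonzero vector $\alpha\in\N_0^d$
which counts the monomers of each species. When clusters are also injected at
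rates $s_\alpha\ge0$, the concentrations $n_\alpha$ obey
\begin{equation}\label{eq:disc}
\partial_t n_\alpha=\frac12\sum_{\beta+\beta'=\alpha}K(\beta,\beta')n_\beta n_{\beta'}
-n_\alpha\sum_{\beta}K(\alpha,\beta)n_\beta+s_\alpha\,,
\end{equation}
with sums over nonzero vectors. In the continuous model the composition is a
nonzero vector $x\in[0,\infty)^d$, the source is a measure $\eta$, and
\begin{equation}\label{eq:cont}
\partial_t f(x)=\frac12\int_{\{0\le y\le x\}}K(x-y,y)f(x-y)f(y)\,dy
-f(x)\int K(x,y)f(y)\,dy+\eta(x)\,,
\end{equation}
where vectors are compared componentwise.

Write $|x|=x_1+\dots+x_d$ for the size of a cluster, so that $|x+y|=|x|+|y|$.
We consider the kernels of \cite{FLNVmulti}, namely those for which
\begin{equation}\label{eq:K}
c_1\,\frac{(|x|+|y|)^{\gamma+2p}}{|x|^p|y|^p}\le K(x,y)\le
c_2\,\frac{(|x|+|y|)^{\gamma+2p}}{|x|^p|y|^p}
\end{equation}
with some $\gamma,p\in\R$ and $0<c_1\le c_2<\infty$. Ferreira, Lukkarinen, Nota
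and Vel\'azquez showed there that, for a nonzero source of small clusters,
\eqref{eq:disc} and \eqref{eq:cont} have stationary solutions if and only if
\begin{equation}\label{eq:crit}
\gamma+2p<1\,.
\end{equation}
Thus the Brownian kernel of aerosol physics ($\gamma=0$, $p=\frac13$) admits a
steady state, and the free molecular kernel ($\gamma=\frac16$, $p=\frac12$) does
not. The purpose of this paper is to give a simpler proof of their theorem.

The proof in \cite{FLNVmulti} extends the one-component analysis of \cite{FLNV}.
For existence, the kernel is truncated twice and the gain term is cut off. One
then solves the truncated evolution problem, proves weak continuity of its
semigroup through an adjoint equation, applies a fixed point theorem for
semigroups from \cite{EMR}, and removes the truncations in two successive limits.
Non-existence rests on a comparison argument for a nonlocal inequality, taken
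from \cite{FLNV}. Lauren\c{c}ot \cite{Lau} found alternative proofs for $d=1$,
$\gamma+2p\ge0$ and integrable sources of arbitrary support. His existence proof
produces integrable solutions, under a monotonicity condition on $K$. It adds a
small efflux term, builds a weakly compact invariant set for the resulting
semiflow, and lets the efflux tend to zero.

Our existence proof works directly with the stationary equation. It has three steps.
\begin{enumerate}
\item Passing from $f$ to $g=|x|^qf$ replaces the kernel by
$K(x,y)|x|^{-q}|y|^{-q}$. If $q>\max\{\gamma+p,\gamma/2\}$, the new kernel
vanishes at infinity. The coagulation operator is then weak-$*$ continuous on
bounded sets of measures, and so is the total collision rate.
\item If $q<(\gamma+1)/2$, the total measure of $g$ is bounded a priori. This
holds for solutions and also for \emph{subsolutions}, for which the loss term is
at most the sum of the gain term and the source.
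\item A normalized Euler step maps a ball of non-negative measures into itself,
and its fixed points are subsolutions. If the ball is large, they have less than
the maximal total measure, and this forces them to be solutions.
\end{enumerate}
Condition \eqref{eq:crit} says exactly that one value of $q$ serves in both of
the first two steps.

Several ingredients are known. The invariance of the stationary problem under
weights is traced in \cite{Lau} to Dubovskii \cite[Chapter~8]{Dub}. It is noted
for arbitrary powers in \cite{FLNV}, and is used in \cite{FLNVmulti,Lau} to
reduce to $p=0$. The a priori bound is the flux estimate of
\cite{FLNV,FLNVmulti}. The normalization in the third step is modelled on Nash's
map \cite{Nash}, and the use of an a priori bound to eliminate a multiplier
follows the Leray--Schauder--Schaefer principle \cite{Sch}. Our non-existence
argument is a variant of Lauren\c{c}ot's method \cite{Lau} of testing with
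$\min\{x,R\}$ and letting $R\to\infty$. We phrase it in terms of the averaged
flux, so that it also covers constant flux solutions. What we believe to be new
is the choice of the weight and the existence principle which this choice makes
available, Proposition~\ref{prop:fix}.

No result on coagulation equations is assumed. Besides basic measure theory and
the theorems of Banach--Alaoglu and Stone--Weierstrass, we use only the
Schauder--Tychonoff theorem \cite{Tyc}: \emph{a continuous map of a non-empty
compact convex subset of a Hausdorff locally convex space into itself has a
fixed point.}

\subsubsection*{Structure of the paper}

Section~\ref{sec:types} defines the two types of stationary solutions, and
Section~\ref{sec:main} states the theorems. The change of weight and the a priori
bound occupy Section~\ref{sec:aux}. Existence is proved in Section~\ref{sec:ex}
and non-existence in Section~\ref{sec:nonex}.

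\subsubsection*{Notations}

Let $\R^d_*=[0,\infty)^d\setminus\{0\}$ and $\N^d_*=\N_0^d\setminus\{0\}$. To
handle both models at once we set
\[
X=\{x\in\R^d_*:|x|\ge1\}\quad\text{(continuous model)},\qquad
X=\N^d_*\quad\text{(discrete model)}.
\]
In either case $X$ is a closed subset of $\R^d$, stable under addition, on which
$|x|\ge1$. Measures on $X$ are also regarded as measures on $\R^d_*$. We write
$\Mp$ for the non-negative Radon measures, $\Mb$ for the finite ones among them,
and $C_0$ for the real continuous functions vanishing at infinity. The finite
signed measures on $X$ form the dual of $C_0(X)$ and carry its weak-$*$ topology.
The indicator of a condition $P$ is $\cf{P}$.

\section{Two types of stationary solutions}\label{sec:types}

\subsection{The flux of mass}

A cluster $x$ carries its monomers past the size $R$ when it merges with a
cluster $y$ such that $|x|\le R<|x|+|y|$. For $f\in\Mp(\R^d_*)$, the fluxes of
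the $d$ species through the size $R$ therefore form the vector
\[
A_f(R)=\iint x\,\cf{|x|\le R<|x|+|y|}\,K(x,y)\,f(dx)f(dy)\,.
\]
This is the flux of \cite{FLNVmulti}, where it is written in the coordinates
$(|x|,x/|x|)$. The proofs only involve the sum of its components,
\begin{equation}\label{eq:flux}
J_f(R)=\iint |x|\,\cf{|x|\le R<|x|+|y|}\,K(x,y)\,f(dx)f(dy)\,.
\end{equation}

\subsection{Definition of the solutions}

The notions of solution are those of \cite{FLNVmulti}. By a \emph{source} we mean
a measure $\eta\in\Mb(X)$ with a finite rate of mass injection,
\[
I=\int|x|\,\eta(dx)<\infty\,.
\]
This includes all sources allowed in \cite{FLNVmulti}, which are finite measures
supported in a set $\{1\le|x|\le L\}$. In the discrete model
$\eta=\sum_\alpha s_\alpha\delta_\alpha$.

\begin{definition}\label{def:inj}
A measure $f\in\Mp(X)$ is a \emph{stationary injection solution} if
\begin{equation}\label{eq:mom}
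\int|x|^{\gamma+p}f(dx)<\infty
\end{equation}
and, for every $\varphi\in C^1_c(\R^d_*)$,
\begin{equation}\label{eq:weak}
\frac12\iint K(x,y)\,[\varphi(x+y)-\varphi(x)-\varphi(y)]\,f(dx)f(dy)
+\int\varphi\,d\eta=0\,.
\end{equation}
In the discrete model we identify $f=\sum_\alpha n_\alpha\delta_\alpha$ with the
sequence $(n_\alpha)$.
\end{definition}

\begin{definition}\label{def:flux}
A measure $f\in\Mp(\R^d_*)$ is a \emph{non-trivial constant flux solution} if
\begin{equation}\label{eq:mom2}
\int_{\{|x|<1\}}|x|^{1-p}f(dx)+\int_{\{|x|\ge1\}}|x|^{\gamma+p}f(dx)<\infty\,,
\end{equation}
if \eqref{eq:weak} holds with $\eta=0$, and if $A_f(R)$ is a nonzero vector which
does not depend on $R>0$.
\end{definition}

\section{Main results}\label{sec:main}

The next four theorems contain Theorems 3.1, 3.2, 3.5 and 3.6 of
\cite{FLNVmulti}, in that order. We begin with existence.

\begin{theorem}\label{thm:cont}
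Let $K$ be continuous and symmetric on $\R^d_*\times\R^d_*$, and let \eqref{eq:K}
hold with $\gamma+2p<1$. Then \eqref{eq:cont} has a stationary injection solution
for every source $\eta$.
\end{theorem}

\begin{theorem}\label{thm:disc}
Let $K$ be symmetric on $\N^d_*\times\N^d_*$, and let \eqref{eq:K} hold with
$\gamma+2p<1$. Then \eqref{eq:disc} has a stationary injection solution whenever
$s_\alpha\ge0$ and $\sum_\alpha|\alpha|s_\alpha<\infty$.
\end{theorem}

For the remaining exponents neither type of solution exists.

\begin{theorem}\label{thm:nonex}
Let $K$ be as in Theorem~\ref{thm:cont} or Theorem~\ref{thm:disc}, except that
$\gamma+2p\ge1$. If the source is not zero, the corresponding equation has no
stationary injection solution.
\end{theorem}

\begin{theorem}\label{thm:noflux}
Let $K$ be continuous on $\R^d_*\times\R^d_*$, and let \eqref{eq:K} hold with
$\gamma+2p\ge1$. Then no non-trivial constant flux solution exists.
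\end{theorem}

\section{Auxiliary results}\label{sec:aux}

The sum $|x|+|y|$ lies between the larger of the two sizes and twice that size.
Hence \eqref{eq:K} gives, with $c_3=2^{|\gamma+2p|}c_2$,
\begin{equation}\label{eq:upper}
K(x,y)\le c_3\,\min\{|x|,|y|\}^{-p}\,\max\{|x|,|y|\}^{\gamma+p}\,.
\end{equation}
In the rest of this section $\eta$ is a source, and $K$ is a continuous symmetric
kernel on $X\times X$ satisfying \eqref{eq:K}. In the discrete model continuity
is automatic.

\subsection{Reformulation with a kernel vanishing at infinity}

For $f\in\Mp(X)$, define the gain and loss measures on Borel sets $B\subset X$ by
\begin{align*}
Q_K^+(f)(B)&=\frac12\iint\cf{x+y\in B}\,K(x,y)\,f(dx)f(dy)\,,\\
Q_K^-(f)(B)&=\iint\cf{x\in B}\,K(x,y)\,f(dx)f(dy)\,.
\end{align*}
Suppose that $f$ satisfies \eqref{eq:mom}. If $x,y\in X$ and $|x|\le R$, then
$|y|\le|x|+|y|\le(R+1)|y|$, so that $K(x,y)\le C_R|y|^{\gamma+p}$. Both measures
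are therefore finite on bounded sets. Since $K$ is symmetric and Radon measures
are determined by their integrals against $C^1_c$ functions, \eqref{eq:weak} is
equivalent to the identity of measures
\begin{equation}\label{eq:meas}
Q_K^-(f)=Q_K^+(f)+\eta\,.
\end{equation}

\begin{lemma}\label{lem:weight}
Let $q>\max\{\gamma+p,\gamma/2\}$ and $H(x,y)=K(x,y)|x|^{-q}|y|^{-q}$. Then
$H\in C_0(X\times X)$. For every $g\in\Mb(X)$, the measure $f=|x|^{-q}g$
satisfies \eqref{eq:mom} and $Q_K^\pm(f)=Q_H^\pm(g)$.
\end{lemma}

\begin{proof}
For $1\le|x|\le|y|$ we have $|x|^{-p-q}\le\max\{1,|y|^{-p-q}\}$, and so by
\eqref{eq:upper}
\[
H(x,y)\le c_3|x|^{-p-q}|y|^{\gamma+p-q}
\le c_3\max\{|y|^{\gamma+p-q},|y|^{\gamma-2q}\}\,.
\]
Both exponents on the right are negative. As $H$ is continuous and symmetric, it
belongs to $C_0(X\times X)$. The other claims hold because
$|x|^{\gamma+p-q}\le1$ on $X$ and $K(x,y)f(dx)f(dy)=H(x,y)g(dx)g(dy)$.
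\end{proof}

\subsection{A bound for subsolutions}

We call $f\in\Mp(X)$ a \emph{subsolution} if it satisfies \eqref{eq:mom} and
$Q_K^-(f)\le Q_K^+(f)+\eta$.

\begin{lemma}\label{lem:sub}
Every subsolution satisfies
\begin{equation}\label{eq:balance}
J_f(R)\le\int_{\{|x|\le R\}}|x|\,\eta(dx)\qquad\text{for all }R>0\,,
\end{equation}
with equality if $f$ is a stationary injection solution. Moreover, for each
$q<(\gamma+1)/2$ there is a constant $C=C(q,\gamma,p,c_1)$ such that every
subsolution satisfies
\begin{equation}\label{eq:apriori}
\int|x|^qf(dx)\le C\sqrt I\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(x)=|x|\cf{|x|\le R}$. Using $|x+y|=|x|+|y|$ and the symmetry of $K$
in the gain term, we get
\begin{align*}
\int\varphi\,dQ_K^-(f)&=\iint|x|\,\cf{|x|\le R}\,K(x,y)\,f(dx)f(dy)\,,\\
\int\varphi\,dQ_K^+(f)&=\iint|x|\,\cf{|x|+|y|\le R}\,K(x,y)\,f(dx)f(dy)\,.
\end{align*}
These integrals are finite and their difference is $J_f(R)$. Since $\varphi\ge0$,
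this proves \eqref{eq:balance}, with equality when \eqref{eq:meas} holds.

Now let $S_R=\{x\in X:R/2<|x|\le R\}$. All $x,y\in S_R$ satisfy
$|x|\le R<|x|+|y|$ and, by \eqref{eq:K}, also $|x|K(x,y)\ge cR^{\gamma+1}$ with
$c=c(\gamma,p,c_1)>0$. Keeping only these pairs in \eqref{eq:flux} gives
\[
cR^{\gamma+1}f(S_R)^2\le J_f(R)\le I\,.
\]
The shells $S_{2^k}$, $k\ge0$, cover $X$, and $|x|^q\le2^{|q|}R^q$ on $S_R$. Hence
\[
\int|x|^qf(dx)\le2^{|q|}\sqrt{I/c}\;\sum_{k\ge0}2^{k\left(q-\frac{\gamma+1}2\right)}\,,
\]
and the geometric series converges.
\end{proof}

\section{Proof of the existence theorems}\label{sec:ex}

\subsection{Kernels vanishing at infinity}

For these kernels, a bound on the subsolutions is enough to produce a solution.

\begin{proposition}\label{prop:fix}
Let $H\in C_0(X\times X)$ be non-negative and symmetric, and let $\eta\in\Mb(X)$.
For $g\in\Mb(X)$ consider the finite signed measure
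\[
E(g)=\eta+Q_H^+(g)-Q_H^-(g)\,.
\]
Suppose that there is $M\in(0,\infty)$ such that $g(X)<M$ for all $g\in\Mb(X)$
with $E(g)\ge0$. Then $E(g)=0$ for some $g\in\Mb(X)$.
\end{proposition}

\begin{proof}
The set $\mathcal U=\{g\in\Mb(X):g(X)\le M\}$ is non-empty and convex. We give it
the weak-$*$ topology, in which it is compact by the Banach--Alaoglu theorem.

For every $\Psi\in C_0(X\times X)$, the function
$g\mapsto\iint\Psi(x,y)\,g(dx)g(dy)$ is continuous on $\mathcal U$. This is clear
when $\Psi$ is a finite sum of products $u(x)v(y)$ with $u,v\in C_0(X)$. Such
sums are dense in $C_0(X\times X)$ by the Stone--Weierstrass theorem, and a
uniform error $\varepsilon$ in $\Psi$ changes the integral by at most
$\varepsilon M^2$, so the general case follows. Since $H\in C_0(X\times X)$, we
conclude that
\[
\int\varphi\,dE(g)=\int\varphi\,d\eta
+\frac12\iint H(x,y)\,[\varphi(x+y)-\varphi(x)-\varphi(y)]\,g(dx)g(dy)
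\]
is continuous in $g\in\mathcal U$ for every \emph{bounded} continuous $\varphi$.
In particular $E$ is weak-$*$ continuous on $\mathcal U$, and the choice
$\varphi=1$ shows that $m(g)=E(g)(X)$ is continuous too.

Fix $h>0$ with $hM\sup H\le1$, and define a continuous map on $\mathcal U$ by
\begin{equation}\label{eq:T}
T(g)=\frac{M}{M+h|m(g)|}\,\bigl(g+hE(g)\bigr)\,.
\end{equation}
The choice of $h$ gives $hQ_H^-(g)\le g$, so the measure $g+hE(g)$ is
non-negative. Its value on $X$ is $g(X)+hm(g)\le M+h|m(g)|$. Thus $T$ maps
$\mathcal U$ into itself, and by the Schauder--Tychonoff theorem it has a fixed
point $g$. The equation $T(g)=g$ rearranges to
\begin{equation}\label{eq:fixed}
E(g)=\frac{|m(g)|}{M}\,g\,.
\end{equation}
Hence $E(g)\ge0$, and the hypothesis gives $g(X)<M$. Evaluating \eqref{eq:fixed}
on $X$ yields
\[
m(g)=|m(g)|\,\frac{g(X)}{M}\,,
\]
which forces $m(g)=0$ because $0\le g(X)/M<1$. By \eqref{eq:fixed}, $E(g)=0$.
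\end{proof}

\begin{remark}
Equation \eqref{eq:fixed} is a stationary coagulation equation with an efflux
term, like the approximate problem in \cite{Lau}. Here the efflux rate is
determined by $g$ itself and vanishes at the fixed point. This is why no limit
has to be taken.
\end{remark}

\subsection{The continuous and discrete coagulation equations}

\begin{proof}[Proof of Theorems \ref{thm:cont} and \ref{thm:disc}]
The assumption $\gamma+2p<1$ means that $\gamma+p<(\gamma+1)/2$. We can therefore
choose $q$ with
\[
\max\Bigl\{\gamma+p,\frac\gamma2\Bigr\}<q<\frac{\gamma+1}2\,.
\]
Let $H\in C_0(X\times X)$ be the kernel of Lemma~\ref{lem:weight}, and let $E$ be
as in Proposition~\ref{prop:fix}. If $g\in\Mb(X)$ and $E(g)\ge0$, then
$f=|x|^{-q}g$ is a subsolution by Lemma~\ref{lem:weight}, so \eqref{eq:apriori}
gives
\[
g(X)=\int|x|^qf(dx)\le C\sqrt I\,.
\]
Proposition~\ref{prop:fix} thus applies with $M=C\sqrt I+1$ and provides
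$g\in\Mb(X)$ with $E(g)=0$. By Lemma~\ref{lem:weight} again, $f=|x|^{-q}g$
satisfies \eqref{eq:mom} and \eqref{eq:meas}. It is therefore a stationary
injection solution.
\end{proof}

\section{Proof of the non-existence theorems}\label{sec:nonex}

When $\gamma+2p\ge1$, the moment condition alone prevents a measure from carrying
a positive flux to infinity, whether or not it solves any equation.

\begin{lemma}\label{lem:avg}
Let $\gamma+2p\ge1$ and let $f\in\Mp(\R^d_*)$ satisfy \eqref{eq:mom2}. Let
$K\ge0$ be a Borel kernel which satisfies \eqref{eq:upper} for $x,y$ in the
support of $f$. Then
\[
\lim_{R\to\infty}\frac1R\int_0^RJ_f(r)\,dr=0\,.
\]
\end{lemma}

\begin{proof}
By Tonelli's theorem,
\[
\frac1R\int_0^RJ_f(r)\,dr=\iint\omega_R(x,y)K(x,y)\,f(dx)f(dy)\,,
\]
where
\[
\omega_R(x,y)=\frac{|x|}R\,\min\{|y|,R-|x|\}\,\cf{|x|<R}\,.
\]
We have $0\le\omega_R\le|x||y|/R$, so $\omega_R\to0$ pointwise. We also have
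$\omega_R\le\min\{|x|,|y|\}$. With $w(x)=\max\{|x|^{1-p},|x|^{\gamma+p}\}$, the
bound \eqref{eq:upper} then gives
\[
\omega_R(x,y)K(x,y)\le c_3\min\{|x|,|y|\}^{1-p}\max\{|x|,|y|\}^{\gamma+p}
\le c_3\,w(x)w(y)\,.
\]
Since $1-p\le\gamma+p$, the function $w$ equals $|x|^{1-p}$ for $|x|<1$ and
$|x|^{\gamma+p}$ for $|x|\ge1$. Thus \eqref{eq:mom2} states precisely that
$\int w\,df<\infty$, and dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonex}]
Let $f$ be a stationary injection solution of either model. It satisfies
\eqref{eq:mom2}, because it is supported in $\{|x|\ge1\}$ and obeys
\eqref{eq:mom}. The equality in \eqref{eq:balance} shows that $J_f(R)\to I$ as
$R\to\infty$, with $0\le J_f\le I$. Lemma~\ref{lem:avg} then gives $I=0$, so the
source is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noflux}]
A non-trivial constant flux solution $f$ would satisfy \eqref{eq:mom2}, and
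$J_f(R)=|A_f(R)|$ would be a positive constant. This contradicts
Lemma~\ref{lem:avg}.
\end{proof}

\end{document}
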